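\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Millimeter Wave Beam Alignment Without Codebooks or Feedback: The Exact Training Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A millimeter wave link has to align the beams at both of its ends before it has any beamforming gain. We determine, to first order, how many pilots this takes when each end has one RF chain and the array responses of the paths are unknown. Let the arrays have $n\le N$ antennas and let $s$ be the pre-beamforming signal-to-noise ratio (SNR). With $R$ rounds of interaction, a fraction $\gamma$ of the maximum gain requires
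\[
T^\star=\frac1s\left[2R\sinh\frac{\ln n}{R}+\frac Nn\,\frac{\gamma}{1-\gamma}\right]
\]
pilots as $n,R\to\infty$. With $(1-\epsilon)T^\star$ pilots, every scheme fails with probability tending to one, even with arbitrary beams and ideal feedback. With $(1+\epsilon)T^\star$ pilots and $R+o(R)$ rounds, a simple ping-pong scheme succeeds at low SNR on every channel of small effective rank. It uses no codebook, array model, channel statistics or feedback link. For arrays of comparable size and unrestricted interaction, $T^\star\sim\ln(nN)/s$. This equals the overhead of exhaustive search on a single path that lies exactly on its beam grid.
\end{abstract}

\section{Introduction}

Millimeter wave (mmWave) systems rely on large arrays to make up for path loss. The array gain appears only after the base station (BS) and the user equipment (UE) have found a good pair of beams. They must search for this pair at the low SNR of the unaligned link, often observing one scalar per pilot. The basic question is how long the search must take.

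One approach is to search a codebook. Liu \emph{et al.}~\cite{liu} compared exhaustive and hierarchical search under a common pilot budget, and showed that exhaustive search has the better error exponent. Later adaptive searches improve on it~\cite{li,chiu}. The analyses in these works concern a single path and beams designed for a known array response. When the BS adapts its beams, it also needs a feedback link, which has to work before the beams are aligned. The multi-path channels in~\cite{liu} were studied by simulation.

A second approach avoids codebooks. Over a reciprocal channel, the terminals can take turns sending back what they have received, which implements the power method~\cite{dahl}. Ping-pong training was adapted to analog arrays in~\cite{hur}. Raghavan \emph{et al.}~\cite{raghavan} noted that the noisy iteration appears difficult to analyze, and found numerically that it performs poorly at low SNR. Ogbe \emph{et al.}~\cite{ogbe} reduced the noise by transmitting a running sum of past estimates, and Jiang \emph{et al.}~\cite{jiang} designed ping-pong pilots by deep learning. These works do not say how far their schemes are from optimal.

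The closest theory comes from bandit problems. For the symmetric measurement $\langle a,\theta\rangle^2$ in dimension $d$, Lattimore and Hao~\cite{lattimore} showed that adaptivity finds a good direction with $d^2$ samples, up to logarithmic factors. Huang \emph{et al.}~\cite{huang} used noisy power methods for low-rank bandits. Rajaraman \emph{et al.}~\cite{rajaraman} proved lower bounds by tracking how the correlation with the hidden vector can grow. Related recursions bound the number of rounds needed for eigenvector approximation~\cite{simchowitz} and matrix recovery~\cite{kacham}. Our converse follows this general plan. Those results leave constant or logarithmic factors open. In beam alignment these factors are the whole question, since $\ln(nN)/s$ is already the cost of an idealized exhaustive search.

This paper makes three contributions.
\begin{itemize}
\item We bound the beamforming gain that any adaptive scheme can reach with a given number of pilots and rounds (Proposition~\ref{prop}). The bound holds at every array size and SNR. It rests on the fact that a pilot cannot teach both terminals at the full rate.
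\item We prove a strong converse at the budget $T^\star$ for multi-path channels, allowing ideal feedback and known path gains (Theorem~\ref{thm:conv}).
\item We attain $T^\star$ without feedback, on every channel of small effective rank (Theorem~\ref{thm:ach}). The scheme is a summed power method in the spirit of~\cite{ogbe}, with weights dictated by the converse. No gap between the singular values is needed.
\end{itemize}
To our knowledge, this is the first sharp training threshold for two-sided alignment over general channels, and the first sharp tradeoff between pilots and rounds for this problem.

\textit{Notation}: Vectors are columns and $(\cdot)^\dagger$ is the conjugate transpose. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The symbol $o_P(1)$ denotes a term that tends to zero in probability, and $C$ denotes absolute constants. We set
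\[
\varphi(x)=\frac{x}{1+x},\qquad \lambda(h)=\frac h2+\sqrt{1+\frac{h^2}{4}}=e^{\arsinh(h/2)} .
\]
Note that $\lambda^2=h\lambda+1$ and $\max\{1,h\}\le\lambda(h)\le e^{h/2}$ for $h\ge0$.

\section{System Description and Problem Formulation}

The UE has $n$ antennas and the BS has $N\ge n$; the two roles can be exchanged. The channel $H\in\mathbb C^{n\times N}$ is constant during training and has largest singular value $\sigma_1$. Pilot $i$ uses unit-norm beams $f_i\in\mathbb C^n$ and $w_i\in\mathbb C^N$, and yields
\begin{equation}\label{eq:model}
y_i=f_i^\dagger Hw_i+z_i,\qquad z_i\ \text{i.i.d. }\CN(0,1).
\end{equation}
We assume reciprocity and equal transmit powers, so \eqref{eq:model} describes uplink pilots as well as downlink pilots.

An \emph{$R$-round scheme} sends $T$ pilots in $R$ consecutive, possibly empty, rounds. The length of a round and all its beams are functions of the observations from earlier rounds and of an independent random seed. The case $R=1$ is non-adaptive training, and $R=\infty$ means that there is no restriction. This definition gives both terminals all past observations, so it includes ideal feedback. Finally, the scheme selects unit-norm data beams $f,w$ and obtains the gain
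\[
G=|f^\dagger Hw|^2\le\sigma_1^2 .
\]
The goal is $G\ge\gamma\sigma_1^2$ for a fixed $\gamma\in(0,1)$.

For achievability, $H$ is an arbitrary fixed member of
\[
\mathcal H(s,\kappa)=\{H:\ \sigma_1^2\ge s\,nN,\ \ \|H\|_F^2\le\kappa\sigma_1^2\}.
\]
Here $s$ is a lower bound on the pre-beamforming SNR of the strongest mode, and $\kappa\ge1$ bounds the effective rank. Any channel with $L$ paths has effective rank at most $L$, whatever the angles, ranges and array geometry. Full-rank channels are also allowed, such as a line-of-sight path with diffuse scattering of comparable total power.

For the converse, the channel has $L$ paths with unknown array responses:
\begin{equation}\label{eq:ens}
H=\sum_{k=1}^L\alpha_ku_kv_k^\dagger,\qquad \max_k|\alpha_k|^2=s,\qquad \sum_k|\alpha_k|^2\le\kappa s .
\end{equation}
The vectors $u_k\sim\CN(0,I_n)$ and $v_k\sim\CN(0,I_N)$ are independent. The gains $\alpha_k$ are arbitrary and are known to the scheme.

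We measure the training budget by $t=sT$. The threshold is
\begin{equation}\label{eq:tstar}
t^\star=\tau_R+\beta,\qquad \tau_R=2R\sinh\frac{\ln n}{R},\qquad \beta=\frac Nn\,\frac{\gamma}{1-\gamma},
\end{equation}
where $\tau_\infty=2\ln n$. Note that $\tau_R\ge\tau_\infty$. All limits are taken along sequences of systems with
\begin{equation}\label{eq:regime}
Q:=\min\{R,\ln n\}\to\infty,\qquad \ln\kappa=o(Q).
\end{equation}
The ratio $N/n\ge1$ is unrestricted.

\section{Performance Limits Under a Single-Path Channel}

In this section $H=\sqrt s\,uv^\dagger$, with $u,v$ as in \eqref{eq:ens}. The joint posterior of $(u,v)$ is not Gaussian, but the posterior of each vector given the other one is. We track these two conditional posteriors together.

\subsection{What Is Learned About One Array}

Suppose that $u\sim\CN(0,I_n)$ is observed through $y_i=\psi_i^\dagger u+z_i$ for $1\le i\le T$. Each $\psi_i$ is a function of the earlier observations and of side information that is independent of $u$ and the noise. The posterior at time $i$ is then $\CN(m_i,\Sigma_i)$, where
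\[
\Sigma_i=(I+K_i)^{-1},\qquad K_i=\sum_{j\le i}\psi_j\psi_j^\dagger .
\]
The nondecreasing quantity $d_i=\tr(I-\Sigma_i)$ measures how many dimensions of $u$ have been learned.

\begin{lemma}\label{lem:post}
The following hold.
\begin{enumerate}
\item[(i)] Let the unit vector $f$ be determined at time $i$. Given the history up to time $i$, $f^\dagger(u-m_i)$ is centered complex Gaussian with variance at most $1$. For deterministic $a\le i$,
\[
\E|f^\dagger(u-m_a)|^2\le1+\E(d_i-d_a).
\]
\item[(ii)] Let $\eta\in(0,1]$ and $S=\max_i\,(\|m_i\|^2-(1+\eta)d_i)_+$. Then $\Pr\{S>x\}\le e^{-\eta x/2}$ for $x\ge 0$, and hence $\E S\le2/\eta$.
\item[(iii)] Let $a\le b$ and $\Delta=K_b-K_a$. For every unit vector $e$, pathwise,
\[
d_b-d_a\le\min\{\tr\Delta,\ 1+\tr\Delta-e^\dagger\Delta e\},\qquad d_T\le n\,\varphi(\tr K_T/n).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:post}.
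\end{proof}

Part (iii) says that energy spent along any one direction $e$ teaches at most one dimension.

\subsection{What Is Learned About Both Arrays}

Apply Lemma~\ref{lem:post} to $u$ with $v$ as side information. This defines $m_i,d_i,S$, with
\[
K_i=s\sum_{j\le i}|v^\dagger w_j|^2f_jf_j^\dagger .
\]
Apply it also to $v$, using the conjugated observations and $u$ as side information. This defines $m_i',d_i',S'$.

A pilot teaches much about $u$ only if $w_i$ points along $m'$ and $f_i$ points away from $m$. It teaches much about $v$ only in the opposite situation. The potential $D_i=(d_i^2+d_i'^2)^{1/2}$ captures this conflict.

\begin{lemma}\label{lem:block}
Let $0\le a\le b\le T$, $h=s(b-a)$, $\eta\in(0,1]$ and $c=(1+\eta)^2$. Put $r_i=|f_i^\dagger(u-m_a)|^2$ and $r_i'=|w_i^\dagger(v-m_a')|^2$. Then, pathwise,
\begin{equation}\label{eq:block}
D_b\le\lambda(ch)\,D_a+2+2h(S+S')+\frac{2s}{\eta}\sum_{i=a+1}^b(r_i+r_i').
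\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:block}.
\end{proof}

Up to error terms, a round with budget $h$ therefore multiplies $D$ by at most $\lambda(h)$.

\begin{proposition}\label{prop}
For all $n,N,s,T$ and every $R$-round scheme, the selected beams satisfy
\begin{equation}\label{eq:Psi}
\max\{\E|f^\dagger u|^2,\ \E|v^\dagger w|^2\}\le\Psi_R(t):=\min\left\{105R^2\lambda(t/R)^R,\ C(1+t)^4e^{t/2}\right\},
\end{equation}
where $t=sT$. For $R=\infty$, only the second term is present.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:prop}.
\end{proof}

An aligned UE beam has $|f^\dagger u|^2$ of order $n$. The solution of $\lambda(t/R)^R=n$ is exactly $t=\tau_R$.

\section{The Training Threshold Under Multi-Path Channels}

\subsection{Converse for All Adaptive Schemes}

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:regime}, let $H$ follow \eqref{eq:ens} with $L=o(n)$, and fix $\epsilon\in(0,1)$. For every sequence of $R$-round schemes:
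\begin{enumerate}
\item[(a)] if $sT\le(1-\epsilon)\tau_R$, then $G/\sigma_1^2\to0$ in probability;
\item[(b)] if $sT\le(1-\epsilon)t^\star$, then $\Pr\{G\ge\gamma\sigma_1^2\}\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The two terms of $t^\star$ correspond to two stages. Until $\tau_R$, no beam captures a positive fraction of the gain. After that, even a perfectly aligned UE needs the budget $\beta$ to train the larger array.

\subsection{Ping-Pong Training with Memory}\label{sec:scheme}

Fix $\epsilon\in(0,1)$ and a small $\delta>0$. The BS draws an $N\times n$ matrix $\Omega$ with orthonormal columns, uniformly at random. Until the last round it uses only beams in the range of $\Omega$, so the effective channel $H\Omega$ is $n\times n$. It also draws $x_0\sim\CN(0,I_n)$.

The UE listens in odd rounds and the BS listens in even rounds. Round $j$ has parameters $(h_j,a_j,b_j)$ with $a_j^2+b_j^2=1$. The sender transmits on the beam $x_{j-1}/\|x_{j-1}\|$ of the effective channel. The listener sweeps an orthonormal basis of $\mathbb C^n$ a total of
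\[
M_j=\lceil(1+\epsilon/4)h_j/(sn)\rceil
\]
times. It adds the sweeps and divides by $\sqrt{M_j}$, conjugating on the uplink. Calling the result $\hat x_j$, it stores
\begin{equation}\label{eq:update}
x_j=a_jx_{j-2}+b_j\hat x_j .
\end{equation}
There are four phases.
\begin{enumerate}
\item \emph{Seeding:} two rounds with $(h_j,a_j,b_j)=(h_0,0,1)$, where $h_0$ is a large constant depending on $\delta$.
\item \emph{Growth:} $J_1=\min\{R,\lceil\delta^{-1}\ln n\rceil\}$ rounds with
\[
h_j=h:=2\sinh\frac{\ln n}{J_1},\qquad a_j=\frac1{\lambda(h)},\qquad b_j=\sqrt{\frac h{\lambda(h)}} .
\]
\item \emph{Refinement:} $J_2=O_\delta(\ln(2\kappa))$ rounds with parameters $(h_0,0,1)$, such that $J=2+J_1+J_2$ is odd. The UE then sets $f=x_J/\|x_J\|$.
\item \emph{Last round:} the UE transmits on $f$. The BS sweeps an orthonormal basis of $\mathbb C^N$ a total of $M=\lceil(1+\epsilon/2)\gamma/((1-\gamma)sn)\rceil$ times, and takes the normalized sum of the sweeps as $w$.
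\end{enumerate}
Each terminal uses only its own observations, and the schedule is fixed in advance.

\begin{theorem}\label{thm:ach}
Assume \eqref{eq:regime} and $sn\to0$, and let $sT\ge(1+\epsilon)t^\star$. If $\delta\to0$ slowly enough, then for large $n$ the scheme uses at most $T$ pilots and at most $R+o(Q)$ rounds, and
\[
\inf_{H\in\mathcal H(s,\kappa)}\Pr\{G\ge\gamma\sigma_1^2\}\to1 .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

The channel of Theorem~\ref{thm:conv} lies in $\mathcal H((1-o(1))s,2\kappa)$ with probability tending to one; see Appendix~\ref{app:conv}. Hence $t^\star$ is the threshold for every gain profile in \eqref{eq:ens}, and also for the worst case over $\mathcal H(s,\kappa)$. If $R$ is at least a constant times $\ln n$, then $\tau_{R-o(Q)}\sim\tau_R$, and the threshold is attained within exactly $R$ rounds.

The scheme does not need to know the actual SNR. Given $T$, one designs it for $s=(1+\epsilon)t^\star/T$, and it then serves all stronger channels too.

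\subsection{Comparison with Exhaustive Search}

Take the ideal setting for exhaustive search: one path, lying exactly on one of $nN$ orthogonal beam pairs. Each pair receives $T/(nN)$ pilots. The statistic of the correct pair is $|\sqrt t+\xi|^2$ with $\xi\sim\CN(0,1)$. The other statistics are independent unit exponentials, whose maximum is $(1+o_P(1))\ln(nN)$. The threshold of exhaustive search is therefore $t=\ln(nN)$.

Now let $N/n=o(\ln n)$ and $R=\infty$. Then $t^\star\sim\ln(nN)$ for every $\gamma$. Thus the budget that exhaustive search needs in its ideal setting suffices for every channel in $\mathcal H(s,\kappa)$, without a grid or feedback. With a constant factor fewer pilots, Theorem~\ref{thm:conv}(a) says that the fraction of the gain obtained tends to zero.

\begin{remark}[Number of rounds]
We have $\tau_R/\tau_\infty=\sinh(x)/x$ with $x=(\ln n)/R$. So $\ln n$ rounds cost $18\%$ more than unrestricted interaction, and $2\ln n$ rounds cost about $4\%$ more. For fixed $R$, Proposition~\ref{prop} shows that a nonvanishing fraction of the single-path gain needs $t$ of order at least $n^{1/R}$. In particular, non-adaptive training needs $t$ of order at least $n$.
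\end{remark}

\begin{remark}[Scope]
The converse concerns unknown array responses. If the path is known to lie on a given grid, adaptive measurements can remove the logarithm~\cite{malloy}. The converse covers phase-only beams, but our scheme uses amplitude control, and the sharp threshold for phase-only beams remains open. The two theorems are first-order asymptotic statements.
\end{remark}

\section{Conclusions}

When the array responses are unknown, two-sided beam alignment has the sharp training threshold \eqref{eq:tstar}. Its first term is the cost of building gain by interaction, and its second term is the cost of training the larger array. At low SNR over a reciprocal channel, a ping-pong iteration with one vector of memory at each terminal attains the threshold. In this regime, neither an ideal feedback link nor more elaborate processing can reduce the overhead to first order.

\appendices

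\section{Proof of Lemma~\ref{lem:post}}\label{app:post}

(i) The first claim follows from $\Sigma_i\preceq I$. It gives $\E|f^\dagger(u-m_a)|^2\le1+\E\|m_i-m_a\|^2$. By orthogonality of the estimation error, $\E\|m_i-m_a\|^2=\E\tr(\Sigma_a-\Sigma_i)=\E(d_i-d_a)$.

(ii) We use a standard exponential martingale argument. Let $\theta=\eta/(1+\eta)\ge\eta/2$. The conditional expectation of $e^{\theta\|u\|^2}/\E e^{\theta\|u\|^2}$ at time $i$ is a nonnegative martingale of mean one. It equals
\[
X_i=\frac{(1-\theta)^n}{\det(I-\theta\Sigma_i)}\exp\left(\theta\,m_i^\dagger(I-\theta\Sigma_i)^{-1}m_i\right).
\]
Each eigenvalue $x$ of $\Sigma_i$ satisfies $(1-\theta x)/(1-\theta)=1+\eta(1-x)\le e^{\eta(1-x)}$. Hence
\[
X_i\ge\exp(\theta\|m_i\|^2-\eta d_i)=\exp\big(\theta[\|m_i\|^2-(1+\eta)d_i]\big).
\]
The maximal inequality $\Pr\{\max_iX_i\ge e^{\theta x}\}\le e^{-\theta x}$ gives the claim.

(iii) We have $\Sigma_a-\Sigma_b=\Sigma_a^{1/2}\varphi(\Sigma_a^{1/2}\Delta\Sigma_a^{1/2})\Sigma_a^{1/2}$. Since $\Sigma_a\preceq I$, the ordered eigenvalues of $\Sigma_a^{1/2}\Delta\Sigma_a^{1/2}$ are at most those of $\Delta$. Thus $d_b-d_a\le\tr\varphi(\Delta)\le\tr\Delta$.

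Alternatively, use $\varphi\le1$ for the largest eigenvalue of $\Delta$, which is at least $e^\dagger\Delta e$, and $\varphi(x)\le x$ for the others. This gives the second bound on $d_b-d_a$. Finally, $d_T=\tr\varphi(K_T)$ and $\varphi$ is concave. \qed

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

Let $e$ and $e'$ be unit vectors along $m_a$ and $m_a'$, chosen arbitrarily if these vanish. Put $p_i=|f_i^\dagger e|^2$ and $q_i=|w_i^\dagger e'|^2$. Writing $v=m_a'+(v-m_a')$, we obtain
\[
|v^\dagger w_i|^2\le(1+\eta)q_i\|m_a'\|^2+(1+1/\eta)r_i'\le c\,q_id_a'+2S'+\frac2\eta r_i' .
\]
All sums below are over $a<i\le b$. By Lemma~\ref{lem:post}(iii),
\[
d_b-d_a\le1+s\sum_i(1-p_i)|v^\dagger w_i|^2\le c\,\theta d_a'+1+2hS'+\frac{2s}\eta\sum_ir_i',
\]
where $\theta=s\sum_iq_i(1-p_i)$. The symmetric inequality holds for $d_b'-d_a'$, with $\theta'=s\sum_ip_i(1-q_i)$.

Since $q(1-p)+p(1-q)\le1$ on $[0,1]^2$, we have $\theta+\theta'\le h$. The operator norm of
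\[
\begin{pmatrix}1&c\theta\\c\theta'&1\end{pmatrix}
\]
is convex in $(\theta,\theta')$. At the vertices $(0,0)$, $(h,0)$ and $(0,h)$ it equals $1$, $\lambda(ch)$ and $\lambda(ch)$. It is therefore at most $\lambda(ch)$. Applying the triangle inequality to the vector $(d_b,d_b')$ gives \eqref{eq:block}. \qed

\section{Proof of Proposition~\ref{prop}}\label{app:prop}

By Lemma~\ref{lem:post}(i) with $a=0$, the left side of \eqref{eq:Psi} is at most $1+\E D_T$. We bound $\E D_T$ in two ways.

\emph{Finitely many rounds.} Apply \eqref{eq:block} to each round. Let $h_j$ be the budget of round $j$, let $\lambda_j=\lambda(ch_j)$, and let $W_j$ be the additive term in \eqref{eq:block}. Since $D_0=0$ and $\lambda_j\ge1$,
\[
D_T\le\Big(\prod_{j=1}^R\lambda_j\Big)\sum_{j=1}^R\frac{W_j}{\lambda_j}\le\lambda(ct/R)^R\sum_{j=1}^R\frac{W_j}{\lambda_j}.
\]
The second step uses $\sum_jh_j=t$ and the concavity of $\arsinh$ on $[0,\infty)$.

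Since $\lambda_j\ge\max\{1,h_j\}$, the ratio $W_j/\lambda_j$ is at most $2+2(S+S')$ plus $2/\eta$ times the average of $r_i+r_i'$ over the round. The average is taken as zero for an empty round.

The start of a round is a stopping time, at which its length and beams are known. By Lemma~\ref{lem:post}(i), the averages of $r_i$ and of $r_i'$ each have expectation at most $1$. With Lemma~\ref{lem:post}(ii), we get $\E(W_j/\lambda_j)\le2+12/\eta\le14/\eta$. Thus
\begin{equation}\label{eq:batch}
\E D_T\le\frac{14R}{\eta}\,\lambda(ct/R)^R .
\end{equation}
Take $\eta=1/R$ and use $\lambda(cx)\le c\lambda(x)$ and $c^R\le e^2$. Then $\E D_T\le104R^2\lambda(t/R)^R$, which proves the first bound.

\emph{Unrestricted interaction.} Take $\eta=1/(2+t)$. If $s>\eta^2$, then $T\le t(2+t)^2$. Every scheme is a $T$-round scheme, so \eqref{eq:batch} gives $\E D_T\le14t(2+t)^3e^{ct/2}\le C(1+t)^4e^{t/2}$.

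If $s\le\eta^2$, divide the pilots into deterministic blocks of length $\lfloor\eta^2/s\rfloor$, with the last block possibly shorter. There are at most $1+2t/\eta^2$ blocks, and each has $h\le\eta^2$. For a block $(a,b]$, Lemma~\ref{lem:post}(i) and (iii) give
\begin{align*}
\E(r_i+r_i')&\le2+\E(d_b-d_a+d_b'-d_a')\\
&\le2+s\sum_{j=a+1}^b\E\big(|v^\dagger w_j|^2+|f_j^\dagger u|^2\big)\le2+h\,(2+\sqrt2\,\E D_b).
\end{align*}
Substitute this into \eqref{eq:block} and use $h\le\eta^2\le1/4$. We obtain
\[
(1-3\eta h)\,\E D_b\le e^{ch/2}\,\E D_a+9 .
\]
Since $3\eta h\le3/8$, it follows that $\E D_b\le e^{(1/2+8\eta)h}(\E D_a+9)$. Iterating over the blocks yields
\[
\E D_T\le9(1+2t/\eta^2)\,e^{t/2+8\eta t}\le C(1+t)^3e^{t/2}.
\]
This proves the second bound. \qed

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

We use two standard facts~\cite{vershynin}. First, all singular values of a $p\times L$ matrix with i.i.d.\ $\CN(0,1)$ entries are $(1+o_P(1))\sqrt p$ when $L=o(p)$. Second, the unit sphere of $\mathbb C^L$ has an $\eta$-net with at most $(1+2/\eta)^{2L}$ points.

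Write $H=U\,\mathrm{diag}(\alpha)V^\dagger$. The first fact gives $\sigma_1^2=(1+o_P(1))snN$ and $\|H\|_F^2\le(1+o_P(1))\kappa\sigma_1^2$. Define $\cP(f)=\sum_k|\alpha_k|^2|f^\dagger u_k|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
G\le\cP(f)\,\|V^\dagger w\|^2,\qquad \max_{\|f\|=1}\cP(f)\le s\|U\|^2=(1+o_P(1))sn .
\end{equation}

\emph{Part (a).} We first show that, for large $n$,
\begin{equation}\label{eq:small}
\Psi_R((1-\epsilon)\tau_R)\le C\,Q^4\,n\,e^{-3\epsilon Q/4}.
\end{equation}
Suppose $R\le(\ln n)^2$, so that $R^2\le Q^4$. Concavity of $\arsinh$ gives
\[
R\arsinh\Big((1-\epsilon)\sinh\frac{\ln n}R\Big)\le\ln n-\epsilon R\tanh\frac{\ln n}R\le\ln n-\frac34\epsilon Q .
\]
So \eqref{eq:small} follows from the first term in \eqref{eq:Psi}. If $R>(\ln n)^2$, then $Q=\ln n$ and $\tau_R\le2\ln n+1$, and \eqref{eq:small} follows from the second term.

Fix a path $k$. Add all the other paths to the random seed and subtract them from the observations. This leaves a single-path problem with SNR $|\alpha_k|^2\le s$. Apply Proposition~\ref{prop} to each path, noting that $\Psi_R$ is increasing. Every beam $f$ computed by an $R$-round scheme from at most $(1-\epsilon)\tau_R/s$ pilots then satisfies
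\begin{equation}\label{eq:early}
\E\,\cP(f)\le\kappa s\,\Psi_R((1-\epsilon)\tau_R)=o(sn),
\end{equation}
uniformly over schemes, by \eqref{eq:regime}. Together with \eqref{eq:cs} and $\|V\|^2=(1+o_P(1))N$, this proves (a).

\emph{Part (b).} By (a), we may assume $t>(1-\epsilon/2)\tau_R$. Put $T_0=\lfloor(1-\epsilon/2)\tau_R/s\rfloor<T$. Each of $f_1,\dots,f_{T_0+1}$ is computed by the scheme truncated after $T_0$ pilots, so \eqref{eq:early} applies to it with $\epsilon/2$. For the later pilots, use the second bound in \eqref{eq:cs}. With $\cP_{\rm tot}=\sum_{i\le T}\cP(f_i)$, we obtain
\[
\frac{\cP_{\rm tot}}n\le t-(1-\epsilon/2)\tau_R+o_P(1)\,t\le(1-\epsilon)\beta-\frac\epsilon2\tau_R+o_P(1)(\tau_R+\beta).
\]
With probability tending to one, this is at most $(1-\epsilon/2)\beta$. On that event,
\begin{equation}\label{eq:gamma}
\varphi(\cP_{\rm tot}/N)\le\gamma':=\varphi\Big(\frac{(1-\epsilon/2)\gamma}{1-\gamma}\Big)<\gamma .
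\end{equation}

It remains to bound $\|V^\dagger w\|$. Fix a unit vector $g\in\mathbb C^L$. The vector $Vg\sim\CN(0,I_N)$ is independent of $U$ and $V(I-gg^\dagger)$, which we treat as side information. We have $\bar y_i=w_i^\dagger V\omega_i+\bar z_i$, where $\omega_i$ has entries $\bar\alpha_ku_k^\dagger f_i$ and $\|\omega_i\|^2=\cP(f_i)$.

After subtracting the known part, Lemma~\ref{lem:post} applies to $Vg$ in dimension $N$, with $\tr K_T=\sum_i|g^\dagger\omega_i|^2\le\cP_{\rm tot}$. Its three parts show that, except with probability at most $2e^{-\eta^3N/2}$,
\[
|w^\dagger Vg|\le\sqrt N\left(\sqrt{(1+\eta)\varphi(\cP_{\rm tot}/N)+\eta^2}+\eta\right).
\]
For fixed $\eta<1$, an $\eta$-net has $e^{o(N)}$ points. So the bound holds on the whole net with probability tending to one. Moreover, $\|V^\dagger w\|$ is at most $(1-\eta)^{-1}$ times the maximum of $|w^\dagger Vg|$ over the net.

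Choose $\eta$ small and use \eqref{eq:gamma}. Then $\|V^\dagger w\|^2\le\gamma''N$ with probability tending to one, for a constant $\gamma''<\gamma$. Now \eqref{eq:cs} proves (b). \qed

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

Fix $\delta$ small in terms of $\epsilon$ and $\gamma$. In particular, we require $\delta\le1/10$ and
\begin{equation}\label{eq:delta}
(1-\delta)^2\sqrt{1+\epsilon/4}\ge1+2\delta .
\end{equation}
We show that, for large $n$, the pilot and round budgets are met and the failure probability is at most $7\delta^2$. All estimates are uniform over $\mathcal H(s,\kappa)$. A diagonal choice of $\delta\to0$ then proves the theorem.

\subsection{Pilots and Rounds}

We have $J_1h=\tau_{J_1}\le(1+\delta)\tau_R$ and $J=O_\delta(\ln n)$. Also $J_2=o(Q)$ by \eqref{eq:regime}, so there are $J+1\le R+o(Q)$ rounds. Multiplied by $s$, the number of pilots is at most
\[
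(1+\epsilon/4)\big[(1+\delta)\tau_R+(J_2+2)h_0\big]+Jsn+(1+\epsilon/2)\beta+sN .
\]
The terms $(J_2+2)h_0$ and $Jsn$ are $o(\tau_R)$, and $sN=o(\beta)$. So the total is at most $(1+\epsilon)t^\star$.

\subsection{The Effective Channel}

Put $H'=\sqrt{N/n}\,H\Omega$ and $X=\Omega\Omega^\dagger-(n/N)I$. By unitary invariance, $\E[X\otimes X]$ is a linear combination of the identity and the swap operator $F$. The identities $\tr X=0$ and $\tr X^2=n(N-n)/N$ determine it:
\[
\E[X\otimes X]=\frac{n(N-n)}{N(N^2-1)}\,(F-I/N).
\]
It follows that
\[
\E\|H'H'^\dagger-HH^\dagger\|_F^2=\frac{N^2}{n^2}\,\E\tr(XH^\dagger H)^2\le\frac{\|H\|_F^4}{n}\le\frac{\kappa^2\sigma_1^4}{n}.
\]
Here $\kappa=n^{o(1)}$. Also $\E\|H'\|_F^2=\|H\|_F^2$. By Markov's inequality, except with probability $\delta^2+o(1)$,
\begin{equation}\label{eq:sketch}
\|H'H'^\dagger-HH^\dagger\|\le\delta\sigma_1^2,\qquad \|H'\|_F^2\le\kappa\sigma_1^2/\delta^2 .
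\end{equation}
Condition on such an $\Omega$. Let $A=H'/\|H'\|$ and $\chi=2\sqrt\kappa/\delta$, so that $\|A\|_F\le\chi$. Put $A_j=A$ for odd $j$ and $A_j=A^\dagger$ for even $j$. Then
\begin{equation}\label{eq:gain}
\hat x_j=g_jA_jx_{j-1}+\xi_j,\qquad g_j=\frac{\|H'\|\sqrt{M_jn/N}}{\|x_{j-1}\|}\ge(1-\delta)\sqrt{(1+\epsilon/4)h_j}\,\frac{\sqrt n}{\|x_{j-1}\|},
\end{equation}
where $\xi_0=x_0,\xi_1,\xi_2,\dots$ are i.i.d.\ $\CN(0,I_n)$.

\subsection{Signal and Noise}

Write $x_j=B_j+E_j$, where $B_0=\xi_0$ and $B_j=a_jB_{j-2}+b_j\xi_j$. Each $B_j$ is $\CN(0,I_n)$. The signal part satisfies $E_0=0$ and
\begin{equation}\label{eq:E}
E_j=a_jE_{j-2}+b_jg_jA_j(E_{j-1}+B_{j-1}).
\end{equation}
In this appendix, $u_j$ denotes a top left singular vector of $A$ for odd $j$, and the matching right singular vector for even $j$. Thus $A_j^\dagger u_j=u_{j-1}$. Choose their common phase so that $u_0^\dagger\xi_0\ge0$.

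Let $\nu_j=(j+1)/\delta$. Consider the event that $u_0^\dagger\xi_0\ge\delta$ and, for all $0\le j\le J$,
\[
|u_j^\dagger B_j|\le\nu_j,\qquad \|A_{j+1}B_j\|\le\chi\nu_j,\qquad \|B_j\|\le(1+\delta)\sqrt n .
\]
By the Markov and Chebyshev inequalities, it fails with probability at most
\[
\delta^2+2\delta^2\sum_{j\ge0}(j+1)^{-2}+\frac{J+1}{\delta^2n}\le5\delta^2+o(1).
\]
Until the last round, we argue deterministically on this event. The dependence of $g_j$ on the noise therefore causes no difficulty. With $Y_j=\mathrm{Re}(u_j^\dagger E_j)$, equation \eqref{eq:E} gives
\begin{align}
Y_j&\ge a_jY_{j-2}+b_jg_j(Y_{j-1}-\nu_{j-1}),\label{eq:Y}\\
\|E_j\|&\le a_j\|E_{j-2}\|+b_jg_j(\|E_{j-1}\|+\chi\nu_{j-1}).\label{eq:norm}
\end{align}

\subsection{Growth of the Strongest Mode}

Write $\lambda=\lambda(h)=n^{1/J_1}$ and $\mu=\sqrt\lambda\ge e^{\delta/4}$. For a constant $Z_0\ge1$, define
\[
\Lambda=\frac{2\chi}{\delta^2},\qquad Z^\star=\frac{\delta\sqrt n}\Lambda=n^{1/2-o(1)},\qquad Z_j=\min\{Z_0\mu^{(j-2)_+},Z^\star\},\qquad \theta_j=\frac{\nu_j}{Z_j}
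\]
for $j\ge1$. Since $\mu^{J_1}=\sqrt n$, we have $Z_j=Z^\star$ for $j\ge J_1+2$. Moreover,
\[
\sum_{j=1}^J\theta_j\le\frac1{\delta Z_0}\sum_{j\ge1}(j+1)e^{-\delta(j-2)_+/4}+\frac{(J+1)^2}{\delta Z^\star}.
\]
Choose $Z_0\ge16$, depending only on $\delta$, so that this is at most $\delta$ for large $n$. Set $h_0=(Z_0/\delta)^2$.

We claim that, for $1\le j\le J$,
\begin{equation}\label{eq:claim}
Y_j\ge Z_j,\qquad \|E_j\|\le\Lambda_jY_j,\qquad\text{where }\ \Lambda_j=\frac\chi{\delta^2}\prod_{i=1}^{j-1}\frac{1+\theta_i}{1-\theta_i}\le\Lambda .
\end{equation}
For $j=1$, we have $g_1\ge\sqrt{h_0}$ by \eqref{eq:delta} and \eqref{eq:gain}. So $Y_1\ge g_1\delta\ge Z_0$ and $\|E_1\|\le g_1\chi/\delta$, which gives the claim.

Let $j\ge2$ and assume the claim at all earlier times. Then $\nu_{j-1}\le\theta_{j-1}Y_{j-1}$. Since $\chi\le\Lambda_{j-1}$,
\[
\|E_{j-1}\|+\chi\nu_{j-1}\le\Lambda_{j-1}(1+\theta_{j-1})Y_{j-1}\le\Lambda_j(Y_{j-1}-\nu_{j-1}).
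\]
Comparing \eqref{eq:Y} with \eqref{eq:norm} proves $\|E_j\|\le\Lambda_jY_j$.

Next, $\|x_{j-1}\|\le(1+\delta)\sqrt n+\Lambda Y_{j-1}$. Hence
\[
g_j(Y_{j-1}-\nu_{j-1})\ge\frac{(1-\delta)^2\sqrt{(1+\epsilon/4)h_j}\;Y_{j-1}}{1+\delta+\Lambda Y_{j-1}/\sqrt n}\ge\sqrt{h_j}\,Z_{j-1}.
\]
The last step holds because the fraction increases with $Y_{j-1}$, because $\Lambda Z_{j-1}/\sqrt n\le\delta$, and by \eqref{eq:delta}.

In the second seeding round and in the refinement rounds, $Z_j=Z_{j-1}$, so $Y_j\ge Z_j$. In a growth round, $Z_{j-1}\ge Z_j/\mu$ and $Z_{j-2}\ge Z_j/\mu^2$. Therefore
\[
Y_j\ge\frac{Z_{j-2}}\lambda+\frac h\mu Z_{j-1}\ge\Big(\frac1{\lambda^2}+\frac h\lambda\Big)Z_j=Z_j .
\]
This proves \eqref{eq:claim}.

\subsection{Refinement}

Let $\Pi_j$ project onto the left singular vectors of $A_j$ with singular values below $1-\delta$. Then $\Pi_jA_j=A_j\Pi_{j-1}$, and this operator has norm at most $1-\delta$. Put $\pi_j=\|\Pi_jE_j\|/Y_j\le\Lambda$.

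In the refinement rounds, $\chi\theta_{j-1}\le\chi\nu_J/Z^\star=o(1)$. By \eqref{eq:E} and \eqref{eq:Y}, for large $n$,
\[
\pi_j\le\frac{(1-\delta)\pi_{j-1}+\chi\theta_{j-1}}{1-\theta_{j-1}}\le(1-\delta/2)\pi_{j-1}+\delta^2/4 .
\]
After $\lceil(2/\delta)\ln(2\Lambda/\delta)\rceil$ such rounds, we have $\pi_j\le\delta$ at all remaining times. In particular, $\|\Pi_jE_j\|\le\delta\|E_j\|$.

In each later round,
\[
\|A_jx_{j-1}\|\ge(1-\delta)\sqrt{1-\delta^2}\,\|E_{j-1}\|-\chi\nu_{j-1}\ge\tfrac12\|E_{j-1}\| .
\]
Put $\rho_j=\|E_j\|/\sqrt n$, which is at least $\delta/\Lambda$. By \eqref{eq:gain} and $\sqrt{h_0}\ge16/\delta$,
\[
\rho_j\ge\frac8\delta\,\frac{\rho_{j-1}}{2+\rho_{j-1}}\ge\min\{2\rho_{j-1},\,4/\delta\}.
\]
After $\lceil\log_2(4\Lambda/\delta^2)\rceil$ further rounds, $\rho_j\ge4/\delta$. Take $J_2$ to be the sum of these two counts, increased by one if needed to make $J$ odd. Then $J_2=O_\delta(\ln(2\kappa))$.

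For $f=x_J/\|x_J\|$, we now have $\|\Pi_Jf\|\le(\delta\rho_J+2)/(\rho_J-2)\le2\delta$. Thus $\|A^\dagger f\|^2\ge(1-\delta)^2(1-4\delta^2)\ge1-3\delta$. By \eqref{eq:sketch},
\[
\|H^\dagger f\|^2\ge(1-3\delta)(1-\delta)\sigma_1^2-\delta\sigma_1^2\ge(1-5\delta)\sigma_1^2 .
\]

\subsection{The Last Round}

The BS normalizes $\sqrt M\,H^\dagger f+\xi$, where $\xi\sim\CN(0,I_N)$ is independent of $f$. Put $\omega=\sqrt M\|H^\dagger f\|$. Split $\xi$ into its coordinate $\zeta$ along $H^\dagger f$ and the orthogonal part $\xi_\perp$. Then
\[
G=\|H^\dagger f\|^2\,\frac{|\omega+\zeta|^2}{|\omega+\zeta|^2+\|\xi_\perp\|^2},\qquad \frac{\omega^2}N\ge(1+\epsilon/2)(1-5\delta)\frac\gamma{1-\gamma}.
\]
Since $\zeta\sim\CN(0,1)$ and $\|\xi_\perp\|^2=(1+o_P(1))N$,
\[
\frac G{\sigma_1^2}\ge(1-5\delta)\,\varphi\Big((1+\epsilon/2)(1-5\delta)\frac\gamma{1-\gamma}\Big)-o_P(1).
\]
For small $\delta$, the deterministic term exceeds $\gamma$. The total failure probability is at most $6\delta^2+o(1)$. \qed

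\end{document}
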